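# The optimal colored Tverberg theorem by symmetrization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the optimal colored Tverberg theorem of Blagojević, Matschke and Ziegler, for all continuous maps and all admissible colorings. The colors enter through one observation: when an oriented face of the deleted join is summed over all color-preserving permutations, the sum vanishes unless the face is rainbow. The number of these permutations is prime to $p$, so a trace argument for the uncolored theorem proves the colored theorem as well.

## 1. Introduction

Throughout, $p$ is a prime, $d\ge1$, $N=(p-1)(d+1)$, and $V=\{0,1,\dots,N\}$. Let
$$\Delta_N=\Big\{y\in\mathbb R_{\ge0}^V:\ \sum_v y_v=1\Big\}.$$
We identify a subset of $V$ with the face of $\Delta_N$ that it spans. Given a partition of $V$ into color classes, a face is *rainbow* if it has at most one vertex in each class.

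**Theorem 1** (Blagojević–Matschke–Ziegler [3, Theorem 2.1]). *Let $V=V_1\sqcup\dots\sqcup V_m$ be a partition into color classes with $|V_i|\le p-1$ for all $i$. For every continuous map $f:\Delta_N\to\mathbb R^d$ there are $p$ pairwise disjoint rainbow faces whose images under $f$ have a common point.*

When all classes are singletons, this is the topological Tverberg theorem of Bárány, Shlosman and Szűcs [2]. Theorem 1 implies the Bárány–Larman conjecture [1] for $p-1$ parts [3] and, as Soberón recently showed, for $p$ parts [11]. Soberón also showed that Theorem 1 fails when $p$ is replaced by $4$.

### Previous proofs

The original proof [3] uses relative equivariant obstruction theory. Another proof computes the Fadell–Husseini index with spectral sequences [4, §2]; see also the survey [5].

The simplest proof known to us is the degree proof, found independently by Vrećica and Živaljević [12] and by Blagojević, Matschke and Ziegler [4, §2]. Besides the usual test map, it needs four ingredients:

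1. a reduction, by adding vertices and raising the dimension, to class sizes $p-1,\dots,p-1,1$;
2. the fact that the chessboard complex $\Delta_{p,p-1}$ and its joins are orientable pseudomanifolds;
3. the theorem that any two equivariant maps from such a join to the test sphere have congruent degrees modulo $p$, proved by equivariant transversality or by an obstruction argument;
4. a signed count showing that a model map has degree $\pm(p-1)!^{\,d+1}$.

Matoušek, Tancer and Wagner [9] turned this into an elementary geometric proof for affine maps, at the cost of a detailed general position analysis.

### What is new

The new step is Lemma 1 below, a cancellation argument of a few lines. It treats all colorings at once and makes ingredients 1, 2 and 4 unnecessary. In place of ingredient 3, the identity $\operatorname{tr}(MM')=\operatorname{tr}(M'M)$ then suffices.

The resulting proof uses only simplicial chains, barycentric subdivision and the Lebesgue number lemma. It needs no homology groups, mapping degrees, general position or facts about chessboard complexes, and it quotes no theorem of Borsuk–Ulam type. Section 4, which is not needed for Theorem 1, uses the same idea to prove a stronger statement that also appears to be new.

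The other two lemmas do not involve colors. They are versions of standard arguments, and we prove them in full. The deleted join and its test map go back to Sarkaria [10], and the rainbow subcomplex to Živaljević and Vrećica [14]; see [8, Chapter 6]. The trace argument is a form of the proof of Dold's theorem [6]. Its use on chains, together with labels of the form (size, sign), follows Ziegler's treatment of the $\mathbb Z_p$-Tucker lemma [13]; see also [7]. Summing over a finite group is the classical transfer idea. To our knowledge it has not previously been used to enforce the color constraints.

## 2. Notation

**Complexes.** Write $\mathbb Z_p=\mathbb Z/p\mathbb Z$. Let $E$ be the simplicial complex on $V\times\mathbb Z_p$ whose faces are the sets containing at most one pair $(v,j)$ for each $v\in V$. A face $\sigma$ of $E$ is the same thing as a list of $p$ pairwise disjoint, possibly empty, faces of $\Delta_N$, namely
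$$F_j(\sigma)=\{v:(v,j)\in\sigma\},\qquad j\in\mathbb Z_p .$$
Given $f$, call $\sigma$ a *Tverberg face* if the $p$ sets $f(F_j(\sigma))$ have a common point. We use two subcomplexes of $E$:

- $K$ consists of the faces $\sigma$ for which every $F_j(\sigma)$ is rainbow.
- $B$ consists of the faces contained in $\{1,\dots,N\}\times\mathbb Z_p$. It has dimension $N-1$.

Theorem 1 says that $K$ contains a Tverberg face. The shift $t(v,j)=(v,j+1)$ acts on $E$, $K$ and $B$. A map is *equivariant* if it commutes with $t$.

**Chains.** For a finite simplicial complex $X$, let $C_k(X)$ be its group of simplicial $k$-chains with integer coefficients. It is generated by the oriented faces $[a_0,\dots,a_k]$, where exchanging two vertices changes the sign, and
$$\partial[a_0,\dots,a_k]=\sum_i(-1)^i[a_0,\dots,\widehat{a_i},\dots,a_k].$$
We include the empty face: $C_{-1}(X)=\mathbb Z\cdot[\,]$ and $\partial[a]=[\,]$. If $a*c$ denotes the chain obtained by putting a new vertex $a$ in front of each face in $c$, then
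$$\partial(a*c)+a*\partial c=c. \tag{1}$$

A *chain map* $T:C(X)\to C(Y)$ is a family of homomorphisms $C_k(X)\to C_k(Y)$, $k\ge-1$, commuting with $\partial$. Its *weight* is the integer $w$ with $T[\,]=w[\,]$. Weights multiply under composition.

Two standard chain maps have weight $1$:

- A simplicial map induces a chain map, by acting on vertices and sending degenerate images to $0$.
- Barycentric subdivision gives a chain map $\operatorname{sd}:C(X)\to C(\operatorname{sd}X)$, defined by $\operatorname{sd}[\,]=[\,]$ and $\operatorname{sd}\sigma=b_\sigma*\operatorname{sd}(\partial\sigma)$, where $b_\sigma$ is the barycenter of $\sigma$. It commutes with the automorphisms of $X$.

## 3. The proof

### Symmetrization

**Lemma 1.** *There is an equivariant chain map $S:C(E)\to C(K)$ of weight $|V_1|!\cdots|V_m|!$.*

*Proof.* Let $H$ be the group of permutations of $V$ that map each color class to itself. It acts on $E$ by $h(v,j)=(h(v),j)$. This action preserves $K$ and commutes with $t$. Hence
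$$S=\sum_{h\in H}h$$
is an equivariant chain map $C(E)\to C(E)$ of weight $|H|=|V_1|!\cdots|V_m|!$, and it maps $C(K)$ into $C(K)$.

An oriented face $\sigma$ not in $K$ has two vertices $(u,j)$ and $(v,j)$, where $u\ne v$ have the same color. The transposition $g=(u\;v)\in H$ exchanges these two vertices and fixes the other vertices of $\sigma$, so $g\sigma=-\sigma$. Since $Sg=S$, we get
$$S\sigma=Sg\sigma=-S\sigma,$$
and therefore $S\sigma=0$. Thus $S$ maps all of $C(E)$ into $C(K)$. ∎

### Labeling

**Lemma 2.** *Let $X$ be a $t$-invariant subcomplex of $E$ with no Tverberg face. Then there is an equivariant chain map $R:C(X)\to C(B)$ of weight $1$.*

*Proof.* In barycentric coordinates, a point of the polyhedron $|X|$ is a tuple $x=(x_j)_{j\in\mathbb Z_p}$ of vectors in $\mathbb R^V_{\ge0}$ whose entries have total sum $1$. If $x$ lies in the face $\sigma$, then $x_j$ is supported on $F_j(\sigma)$. Also $(tx)_{j+1}=x_j$.

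Define $\varphi=(\varphi_0,\dots,\varphi_d):\mathbb R^V_{\ge0}\to\mathbb R^{d+1}$ by
$$\varphi(sy)=(s,\,sf(y))\qquad(s\ge0,\ y\in\Delta_N).$$
This map is continuous, including at $0$, because $f$ is continuous and bounded. For $0\le i\le d$ and $j\in\mathbb Z_p$, consider the open set
$$U_{i,j}=\{x\in|X|:\ \varphi_i(x_j)>\varphi_i(x_{j+1})\}.$$
Then $tU_{i,j}=U_{i,j+1}$. For each $i$ we have $\bigcap_jU_{i,j}=\emptyset$, since a cyclic sequence cannot decrease at every step.

These sets cover $|X|$. Indeed, if $x$ lies in none of them, then each cyclic sequence $(\varphi_i(x_j))_j$ is nondecreasing, hence constant. So every $x_j$ has coordinate sum $1/p$, and the points $px_j\in\Delta_N$ all have the same image under $f$. A face of $X$ containing $x$ would then be a Tverberg face.

By the Lebesgue number lemma, $X$ has an iterated barycentric subdivision $Y$ in which every closed simplex lies in some $U_{i,j}$. For a nonempty closed simplex $\tau$ of $Y$, put
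$$P(\tau)=\{(i,j):\ \tau\subseteq U_{i,j}\}.$$
This set is nonempty and contains no full row $\{i\}\times\mathbb Z_p$. Hence
$$1\le|P(\tau)|\le(d+1)(p-1)=N .$$
Writing $t(i,j)=(i,j+1)$, we have $P(t\tau)=tP(\tau)$. Moreover $tP(\tau)\ne P(\tau)$, because a $t$-invariant set is a union of full rows. As $p$ is prime, the sets $P(\tau)$ therefore fall into $t$-orbits of size $p$. Choose a representative $P_0$ of each orbit, and define $e(t^jP_0)=j\in\mathbb Z_p$.

Label each vertex $b_\tau$ of $\operatorname{sd}Y$ by
$$\lambda(b_\tau)=\big(\,|P(\tau)|,\ e(P(\tau))\,\big)\in\{1,\dots,N\}\times\mathbb Z_p .$$
This labeling is equivariant. The vertices of a face of $\operatorname{sd}Y$ correspond to nested simplices $\tau$, so their sets $P(\tau)$ are nested too. If two of these sets have the same size, they are equal, and so the two labels are equal. Thus $\lambda$ is a simplicial map $\operatorname{sd}Y\to B$.

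Let $R$ be the iterated subdivision map $C(X)\to C(\operatorname{sd}Y)$ followed by the chain map induced by $\lambda$. ∎

### Traces

**Lemma 3.** *The weight of every equivariant chain map $T:C(E)\to C(B)$ is divisible by $p$.*

*Proof.* Let $T_k:C_k(B)\to C_k(B)$ be the restriction of $T$. Adding the vertex $a=(0,0)$ to a face of $B$ gives a face of $E$. So we can define $D:C_k(B)\to C_{k+1}(B)$ by $Dc=T(a*c)$. Applying $T$ to (1) gives
$$T_k=\partial D+D\partial .$$
Let $\alpha_k$ be the trace of $D\partial$ on $C_k(B)$. Since $\operatorname{tr}(MM')=\operatorname{tr}(M'M)$, the trace of $\partial D$ on $C_k(B)$ is $\alpha_{k+1}$. Hence $\operatorname{tr}T_k=\alpha_{k+1}+\alpha_k$. We have $\alpha_{-1}=0$ because $\partial[\,]=0$, and $\alpha_N=0$ because $C_N(B)=0$. The alternating sum of the traces therefore telescopes:
$$\sum_{k=-1}^{N-1}(-1)^k\operatorname{tr}T_k=0. \tag{2}$$

For $k\ge0$, orient each $k$-face of $B$ by listing its vertices $(v,j)$ in increasing order of $v$. This gives a basis of $C_k(B)$ that $t$ permutes in orbits of size $p$. Since $T_k$ commutes with $t$, its diagonal entries are constant on each orbit, so $p$ divides $\operatorname{tr}T_k$. By (2), $p$ also divides $\operatorname{tr}T_{-1}$, which is the weight of $T$. ∎

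### Proof of Theorem 1

Suppose that $K$ has no Tverberg face. Lemmas 1 and 2 give an equivariant chain map
$$C(E)\xrightarrow{\ S\ }C(K)\xrightarrow{\ R\ }C(B)$$
of weight $|V_1|!\cdots|V_m|!$. Since $p$ is prime and every $|V_i|<p$, this weight is not divisible by $p$. This contradicts Lemma 3. ∎

## 4. A strengthening

The cancellation in Lemma 1 only needs an element of $H$ that reverses the orientation of $\sigma$. So the coloring can be replaced by any permutation group of order prime to $p$.

**Theorem 2.** *Let $H$ be a group of permutations of $V$ whose order is not divisible by $p$. For every continuous $f:\Delta_N\to\mathbb R^d$ there is a partition $V=F_0\sqcup\dots\sqcup F_{p-1}$ with $\bigcap_jf(F_j)\ne\emptyset$ such that no odd permutation in $H$ maps every $F_j$ to itself.*

For this we use one more standard fact. The complex $B$ is a join of $N$ nonempty discrete sets, so it is $(N-2)$-connected [8, §4.4]. In particular, every cycle in $C_k(B)$ with $-1\le k\le N-2$ is a boundary.

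*Proof.* The $N$-dimensional faces of $E$ are the ordered partitions of $V$ into $p$ possibly empty parts. Call such a face *good* if no odd permutation in $H$ maps it to itself. Both $H$ and $t$ preserve the set of good faces. Let $X$ consist of the empty face and all subsets of good faces. Let $X^+$ be $X$ together with all faces of $E$ of dimension less than $N$.

If an $N$-face $\sigma$ is not good, then $g\sigma=-\sigma$ for some $g\in H$, so $S=\sum_{h\in H}h$ annihilates $\sigma$. Hence $S$ is an equivariant chain map $C(E)\to C(X^+)$ of weight $|H|$.

Suppose the theorem fails. Then $X$ has no Tverberg face, and Lemma 2 gives an equivariant chain map $R:C(X)\to C(B)$ of weight $1$. Extend $R$ to $C(X^+)$ one $t$-orbit of faces at a time, in order of increasing dimension. For a representative $\sigma$ of a new orbit, $R(\partial\sigma)$ is a cycle of dimension at most $N-2$, so it equals $\partial c$ for some chain $c$ of $B$. Put $R(t^j\sigma)=t^jc$. This is well defined because the orbit has size $p$, and the extended map still commutes with $\partial$ and $t$.

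Now $RS:C(E)\to C(B)$ has weight $|H|$, contradicting Lemma 3. ∎

Taking $H$ to be the group of color-preserving permutations recovers Theorem 1. Larger groups give further constraints with no additional vertices.

**Corollary 3.** *In Theorem 1, select $q\le p-1$ color classes of the same odd size $k$. Then the $p$ rainbow faces can be chosen so that they partition $V$ and no two selected classes meet the same set of $k$ faces.*

*Proof.* Let $H$ consist of the permutations of $V$ that permute the selected classes among themselves and map every other class to itself. Its order $q!\,|V_1|!\cdots|V_m|!$ is not divisible by $p$. Take a partition given by Theorem 2. No transposition in $H$ preserves all its parts, so the parts are rainbow.

Suppose two selected classes met the same $k$ parts. In each of these parts, exchange the two vertices from those classes. This product of $k$ transpositions is an odd element of $H$ that preserves every part, a contradiction. ∎
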